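# Exact sampling of Morillas-type copulas, Archimax copulas and their compositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact sampling algorithm is derived for every distribution function obtained from copulas and stable tail dependence functions by finitely many mixtures, products, $d$-absolutely monotone distortions or their multi-argument analogues. In dimension $d$ it uses at most $2d$ univariate inversions and, on average, at most $d-1$ draws from the building blocks, each conditioned on a single coordinate. These bounds do not depend on the distortions or on the size of the construction. The result covers every Morillas-type copula with a $d$-absolutely monotone distortion. A closed-form stochastic representation is also obtained for every Archimax copula with a $d$-monotone generator. Two converse results are proved. The distortions that can be simulated from samples alone are characterized, and sampling from the values of a copula alone is shown to require exponentially many evaluations, even for extreme value copulas.

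**Keywords.** Absolute monotonicity, Archimax copula, Bernoulli factory, exact simulation, extremal functions, Morillas-type distortions, query complexity, stochastic representation.

## 1 Introduction

Many copulas are defined by transforming simpler ones. Examples are the products of Khoudraji (1995) and Liebscher (2008), nested Archimedean copulas, see McNeil (2008), and the hierarchical Archimax copulas of Hofert et al. (2018). The basic nonlinear transformation is that of Morillas (2005),
$$C_D(u)=D\bigl(C(D^{-1}(u_1),\dots,D^{-1}(u_d))\bigr).\tag{1}$$
It maps $d$-copulas to $d$-copulas if $D\in\mathrm{AMD}^1_d$, that is, if $D:[0,1]\to[0,1]$ is continuous, fixes $0$ and $1$, and has non-negative forward differences of orders $1,\dots,d$. Closely related are the Archimax copulas
$$C_{\psi,\ell}(u)=\psi\bigl(\ell(\psi^{-1}(u_1),\dots,\psi^{-1}(u_d))\bigr)\tag{2}$$
of Charpentier et al. (2014), where $\psi$ is a $d$-monotone generator and $\ell$ is a stable tail dependence function (stdf). Ressel (2023) determined the functions of several arguments that operate on $d$-variate distribution functions.

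These results certify that a formula defines a copula, but they do not say how to sample from it. The conditional distribution method needs mixed derivatives of order up to $d-1$, which for (1) and (2) are sums over set partitions. For Archimedean copulas, McNeil and Nešlehová (2009) made the step from completely monotone to all $d$-monotone generators. The corresponding step has been missing for (1) and (2).

For (1), Herrmann et al. (2026) treat the case in which $D$ is a probability generating function. They take the componentwise maximum of a random number of samples from $C$, on average $D'(1-)$ many, which may be infinite. For (2), Charpentier et al. (2014) reduce the problem to sampling a vector with survival function $(1-\ell)_+^{d-1}$. Mai and Wang (2021) solve it efficiently for the logistic stdf, and Mai (2022) treats $d=2$. The method of Ng et al. (2022) is based on $(1-\ell)_+$, which need not be a survival function for $d\ge3$; the independence stdf is a counterexample. Frailty constructions, including the recent one of Hofert and Pang (2026), assume complete monotonicity. For nested Archimedean copulas, Yang and Li (2026) use the tree structure to compute the required derivatives.

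We prove the following.

1) Arbitrary compositions of such transformations can be sampled exactly, with at most $d-1$ conditional draws on average and without smoothness assumptions on the transformations (Theorem 2.6). This includes (1) and (2). For (2) we also find a closed-form representation (Theorem 3.3).
2) We characterize the $D\in\mathrm{AMD}^1_d$ for which $D\circ F$ can be simulated using only samples from an unknown $F$ (Theorem 4.1).
3) Any algorithm that only evaluates the copula, at most $2^{d/100}$ times, has a worst-case total variation error tending to one (Theorem 4.3).

Section 2 develops the general algorithm, and Section 3 treats (1) and (2). Section 4 contains the converse results and Section 5 concludes. Auxiliary results and all proofs are in the appendices.

Throughout, $d\geq 2$, $[j]=\{1,\dots,j\}$, $x_{<j}=(x_1,\dots,x_{j-1})$ and $0\cdot\infty=0$. Inequalities and maxima $\vee$ of vectors are componentwise. As usual for exact simulation, we assume real arithmetic and count the inversion of a univariate distribution function as one operation.

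## 2 Compositions of distortions of distribution functions and stable tail dependence functions

### 2.1 Definition and examples

We first put copulas and stdfs on the same footing.

**Definition 2.1 (Input, conditional draw).** Let $\emptyset\ne A\subseteq[d]$ and let $\mu$ be a Borel measure on $\{y\in[0,1]^d:y_j=0\text{ for }j\notin A\}$. Assume that the restriction $\mu_j$ of its $j$th margin to $(0,1]$ is absolutely continuous and finite on compact sets, for all $j\in A$. For $c\in\mathbb R$, the function
$$G(x)=c-\mu(\{y:y\not\le x\}),\qquad x\in(0,1]^d,$$
is an *input* with *scope* $A$. Disintegrate $\mu$ on $\{y_j>0\}$ along $y_j$ as $\int P_j(z,\cdot)\,\mu_j(dz)$. A sample from $P_j(z,\cdot)$ is a *conditional draw at $(j,z)$*.

A copula $C$ is an input, and a conditional draw is a sample of $U\sim C$ given $U_j=z$. If $\ell(t)=\mathbb E[\max_jt_jW_j]$ is a stdf with generator $W$, then $-\ell(-\log x)$ is an input. Here $\mu$ is the image of $dr\otimes\mathbb P_W$ under $(r,w)\mapsto e^{-r/w}$, $r>0$, and a conditional draw is $(z^{W_j/W_l})_{l\in[d]}$ with $W$ size-biased by $W_j$. Every non-decreasing, locally absolutely continuous function of one coordinate is also an input.

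**Definition 2.2 (Increasing of order $n$).** A function $f$ on a product of non-degenerate intervals is *increasing of order $n$* if it is continuous and
$$\Delta_{h_1e_{c_1}}\cdots\Delta_{h_ke_{c_k}}f\ge0$$
wherever defined, for $1\le k\le n$, all $h_1,\dots,h_k>0$ and all not necessarily distinct $c_1,\dots,c_k$. Here $\Delta_wf(p)=f(p+w)-f(p)$ and $e_c$ is a unit vector.

For functions of one variable it suffices to check equal steps, by telescoping and continuity. For continuous non-negative $f$ on $[0,1]^r$ and $n=d$, this is the condition by which Ressel (2023) characterizes the functions operating on all $d$-variate distribution functions.

**Definition 2.3 (Distortion network).** A *distortion network* is a finite directed acyclic graph with a root $o$. Each leaf $i$ carries an input $G_i$ with scope $A_i$ and measure $\mu_i$. Each inner node $v$ has as its scope $A_v$ the union of the scopes of its children $c$, with $|A_v|\ge2$, and carries
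$$G_v=f_v\bigl((G_c)_c\bigr),$$
where $f_v$ is increasing of order $|A_v|$. The root is an inner node, and $H=G_o$ satisfies $H(\mathbf 1)=1$ and $H(x)\to0$ as any $x_j\searrow0$.

**Example 2.4 (Constructions covered).**

1) $D\circ C$ is a network for all $D\in\mathrm{AMD}^1_d$. So is $\psi(\ell(-\log x))$ for all $d$-monotone generators $\psi$, with $f_o(p)=\psi(-p)$. Their copulas are (1) and (2).
2) Weighted sums with non-negative weights and products of non-negative arguments are increasing of every order. Marginal transformations such as $D^{-1}$ or powers can be absorbed into the inputs. Hence mixtures, Khoudraji–Liebscher products with power functions and Morillas-type transformations can be iterated freely, with overlapping scopes and shared nodes.
3) A nested Archimedean copula with strict generators has node functions $-\omega_v(-\sum_cp_c)$ below the root, where $\omega_v=\psi_{\mathrm{parent}}^{-1}\circ\psi_v$. It is a network if the root generator is $d$-monotone and each $t\mapsto-\omega_v(-t)$ is increasing of order $|A_v|$; compare Rezapour (2015). Stdfs at the leaves give hierarchical Archimax copulas.
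4) For a row-stochastic matrix $(a_{ij})$, the network $\prod_j\min(2x_j,1)\prod_i\sum_ja_{ij}x_j$ has density $\operatorname{per}(a_{ij})$ on $(1/2,1)^d$. Densities of networks are therefore #P-hard to compute, by Valiant (1979).

### 2.2 Stochastic representation

The idea is to differentiate $H$ one coordinate at a time and to keep only one randomly chosen term of the chain rule. Every term is again a product of monotone functions, so the procedure can be repeated.

Let $f_v^{(k)}$ be the iterated right partial derivative with multi-index $k$, $|k|\le|A_v|-1$. We set it to $+\infty$ where an argument with $k_c>0$ is at the right endpoint of its interval. Lemma A.1 shows that it is well defined.

A *monomial* $m$ is a formal product of symbols $\langle v,k\rangle$, where $v$ is an inner node. Its value $m(x)$ is obtained by substituting $f_v^{(k)}((G_c(x))_c)$ for $\langle v,k\rangle$. The formal derivative $\delta_i$ with respect to the value of the input $i$ is defined by linearity, the product rule and
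$$\delta_i\langle v,k\rangle=\sum_{v=v_0\to v_1\to\dots\to v_s=i}\langle v,k+e_{v_1}\rangle\prod_{t=1}^{s-1}\langle v_t,e_{v_{t+1}}\rangle,$$
where the sum is over directed paths. Thus $\delta_im$ is a sum of monomials, its *terms*, which we count with multiplicity. At coordinate $j$ we write $m=m^\bullet m^\circ$, where $m^\bullet$ collects the factors with $A_v\subseteq[j]$.

**Algorithm 2.5 (Sampling a distortion network).** Set $M=\mathbf 0\in[0,1]^d$ and $m=\langle o,0\rangle$. For $j=1,\dots,d$, do:

1) For $z\in(0,1]$, put $x(z)=(M_{<j},z,\mathbf 1)$ and
$$a(z)=1_{\{z\ge M_j\}}\,m^\bullet(x(z)),\qquad b(z)=m^\circ(x(z)).$$
2) Sample independent $Z_a,Z_b\in[0,1]$ with distribution functions $a/a(1)$ and $b/b(1)$ on $(0,1]$. Any remaining mass is placed at $0$.
3) If $Z_a\ge Z_b$, set $M_j\leftarrow Z_a$ and $m\leftarrow m^\circ$.
4) Otherwise choose an input $i$ with $j\in A_i$ and a term $m'$ of $\delta_im^\circ$, with probability proportional to $m'(x(Z_b))\,\partial_jG_i(x(Z_b))$. Set $m\leftarrow m^\bullet m'$.
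   - If $A_i\subseteq[j]$, set $M_j\leftarrow Z_b$.
   - If not, repeat conditional draws $Y$ from $G_i$ at $(j,Z_b)$ until $Y_{<j}\le M_{<j}$, and set $M\leftarrow M\vee Y$.

Return $M$.

**Theorem 2.6 (Exact sampling with a universal cost bound).** For every distortion network, the following hold.

1) Algorithm 2.5 is almost surely well defined, and its output has distribution function $H$.
2) It uses at most $2d$ univariate inversions. The expected number of conditional draws, including rejected ones, is at most $d-1$.
3) If the graph has $n_E$ edges and depth $L$, an evaluation of $a$ or $b$ and the choice in Step 4) each take $O(dLn_E)$ arithmetic operations and evaluations of the $G_i$, $\partial_jG_i$ and $f_v^{(k)}$.

The acceptance probability in Step 4) can be arbitrarily small, so 2) is not a pathwise bound. In the proof, exactness comes from a martingale, and 2) comes from the fact that its formal derivative is a supermartingale.

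The scan through the coordinates and the rejection rule are taken from the extremal functions algorithm of Dombry et al. (2016), which needs on average one draw per coordinate for max-stable laws; see Zhong et al. (2024) for max-infinitely divisible laws. Those laws have the form $H=e^G$ and come with a Poisson process. In general there is no such process, and the random monomial takes its place.

## 3 Morillas-type and Archimax copulas

### 3.1 Sampling for all $d$-absolutely monotone distortions

For $H=D\circ C$ the monomial is a single derivative of $D$, and no derivative of $C$ is needed.

**Algorithm 3.1 (Sampling $C_D$ for $D\in\mathrm{AMD}^1_d$).** Set $M=\mathbf 0$ and $k=0$. For $j=1,\dots,d$, do:

1) Sample $Z\in[0,1]$ with $\mathbb P(Z\le z)=D^{(k)}(C(M_{<j},z,\mathbf 1))/D^{(k)}(C(M_{<j},\mathbf 1))$.
2) If $j<d$ and $Z>M_j$, sample $Y\sim C$ given $Y_j=Z$ until $Y_{<j}\le M_{<j}$. Then set $M\leftarrow M\vee Y$ and $k\leftarrow k+1$.
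3) If $j=d$, set $M_d\leftarrow M_d\vee Z$.

Return $(D(M_1),\dots,D(M_d))$.

**Corollary 3.2 (Sampling Morillas-type copulas).** For every $d$-copula $C$ and $D\in\mathrm{AMD}^1_d$, Algorithm 3.1 returns a sample from $C_D$. It uses $d$ inversions and on average at most $d-1$ conditional draws. These can be replaced by almost surely finitely many unconditional samples from $C$, on average at most $(d-1)D'(1-)$.

This covers $D(u)=u^t$ for non-integer $t>d-1$ and $D(u)=((u-s)_+/(1-s))^{d-1}$, $0<s<1$, which are not probability generating functions. It also gives a finite expected number of draws for the zeta distortions of Herrmann et al. (2026) with $D'(1-)=\infty$, for any base copula whose conditional laws given one coordinate can be sampled.

### 3.2 A closed-form representation for Archimax copulas

For a stdf, homogeneity removes the inversions as well. Let $(r_n)$ be a unit rate Poisson process on $(0,\infty)$, let $W^{(n)}$ be independent copies of the generator of $\ell$, and put
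$$E_j=\min_n r_n/W^{(n)}_j,\qquad j\in[d].$$
Then $\mathbb P(E>t)=e^{-\ell(t)}$. Let $K\in[d]$ be the number of indices $n$ that attain at least one of these minima. The algorithm of Dombry et al. (2016) returns $(E,K)$ with $d$ conditional draws on average. By McNeil and Nešlehová (2009), every $d$-monotone generator can be written as $\psi(t)=\mathbb E[(1-t/R)_+^{d-1}]$ for a positive random variable $R$.

**Theorem 3.3 (Stochastic representation for Archimax copulas).** Given $(E,K)$, let $\Gamma$ be standard gamma distributed with shape $d-K$, where $\Gamma=0$ if $K=d$. Then
$$S=\frac{E}{\ell(E)+\Gamma}\qquad\text{satisfies}\qquad\mathbb P(S>s)=(1-\ell(s))_+^{d-1},\quad s\in[0,\infty)^d.$$
If $R$ is independent of $S$, then $(\psi(RS_1),\dots,\psi(RS_d))\sim C_{\psi,\ell}$.

For the independence stdf, $K=d$ and $S=E/\|E\|_1$, which is the representation of McNeil and Nešlehová (2009). In general, $\ell(S)$ given $K$ is $\mathrm{Beta}(K,d-K)$. This accounts for the finite beta mixture with an atom at one that Mai and Wang (2021) found in the logistic case. The proof rests on a gamma-type property of Poisson processes in the spirit of Møller and Zuyev (1996).

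## 4 Sampling under restricted access to the underlying distribution

The algorithms above both sample and evaluate their inputs. We now determine what happens when only one kind of access is available.

### 4.1 Samples only

A *sample-only algorithm* for $D$ observes an auxiliary uniform variable and, independently, iid vectors $Y_1,\dots,Y_N\sim F$ up to an almost surely finite stopping time $N$. It returns a measurable function of these observations. Its rules do not depend on $F$, and its output has distribution function $D\circ F$ for every $d$-variate distribution function $F$. Taking the maximum of a random number of samples, as in Herrmann et al. (2026), is an example.

**Theorem 4.1 (Characterization of sample-only distortions).** Let $D\in\mathrm{AMD}^1_d$, and let $\nu$ be the Lebesgue–Stieltjes measure of $D^{(d-1)}$ on $(0,1)$. The following are equivalent.

1) There is a sample-only algorithm for $D$.
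2) Either $\nu=0$, or $\nu$ has a lower semicontinuous density $h:(0,1)\to[0,\infty]$ with $h(u)\ge c\,(u(1-u))^q$ for some $c>0$ and $q\in\mathbb N$.
3) There is a probability mass function $(w_n)_{n\in\mathbb N}$ such that
$$D(u)=\sum_{n\ge1}w_n\sum_{i=0}^nc_{n,i}\binom niu^i(1-u)^{n-i},$$
where each sequence $0=c_{n,0},\dots,c_{n,n}=1$ has non-negative differences of orders $1,\dots,d$, as far as they are defined.

Moreover, every sample-only algorithm has $\mathbb E[N]\ge D'(1-)$ for all $F$ with bounded support.

Under 3), one samples $N\sim(w_n)$ and then samples from the distorted empirical distribution function
$$x\mapsto c_{N,\#\{r\le N:\,Y_r\le x\}}.\tag{3}$$
For $c_{n,i}=1_{\{i=n\}}$ this returns the componentwise maximum. The last assertion shows that for probability generating functions this choice has the optimal worst-case cost.

Theorem 4.1 is an analogue of the Bernoulli factory theorem of Keane and O'Brien (1994), with the condition falling on the $d$th derivative. The use of Bernstein polynomials is familiar from that setting; see Nacu and Peres (2005).

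**Example 4.2 (Powers and shifted powers).** For every real $t\ge d-1$, the distortion $u^t$ has a sample-only algorithm. For $0<s<1$, the distortion $((u-s)_+/(1-s))^t$ has none, however large $t$ is, since $\nu\neq0$ vanishes on $(0,s)$.

### 4.2 Evaluations only

One might hope for an efficient method that samples any copula from its formula. The next result rules this out for methods that use the formula as a black box.

**Theorem 4.3 (Exponential lower bound).** For each $d$, consider a randomized algorithm that accesses a $d$-copula only through at most $2^{d/100}$ exact, adaptively chosen evaluations of the copula or its one-sided first partial derivatives on $(0,1]^d$. Let $Q_C$ be the law of its output for the copula $C$. Then
$$\sup_C\,d_{\mathrm{TV}}(Q_C,C)\to1,\qquad d\to\infty,$$
where the supremum is over all $d$-dimensional extreme value copulas.

By Markov's inequality, an exact sampler of this kind also needs exponentially many evaluations in expectation. The hard instances are the copulas of Marshall and Olkin (1967). Their stdfs correspond to coverage functions, for which Chakrabarty and Huang (2015) proved an exponential lower bound for the different problem of recognition.

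## 5 Conclusion

The monotonicity condition that makes a pointwise transformation valid for all distribution functions also suffices for exact sampling. The expected number of conditional draws stays below $d$ under arbitrary composition, although the density can be #P-hard. Samples alone suffice only for the distortions of Theorem 4.1, and evaluations alone are exponentially expensive in the worst case.

We have not addressed the numerical precision of the inversions, or distortions that are valid only for a particular copula. It also remains to find the optimal cost in Theorem 4.1 beyond probability generating functions, and to see how its condition changes when the margins of $F$ are known.

## References

Chakrabarty, D. and Huang, Z. (2015). Recognizing coverage functions. *SIAM J. Discrete Math.* 29.

Charpentier, A., Fougères, A.-L., Genest, C. and Nešlehová, J. G. (2014). Multivariate Archimax copulas. *J. Multivariate Anal.* 126.

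Dombry, C., Engelke, S. and Oesting, M. (2016). Exact simulation of max-stable processes. *Biometrika* 103.

Hausdorff, F. (1921). Summationsmethoden und Momentfolgen I. *Math. Z.* 9.

Herrmann, K., Hofert, M., Mailhot, M. and Sadr, N. (2026). Morillas-type transformations of copulas and stable tail dependence functions. arXiv:2607.19079.

Hofert, M., Huser, R. and Prasad, A. (2018). Hierarchical Archimax copulas. *J. Multivariate Anal.* 167.

Hofert, M. and Pang, Z. (2026). Compound copulas: A unifying theory for major dependence model constructions. arXiv:2612.09772.

Keane, M. S. and O'Brien, G. L. (1994). A Bernoulli factory. *ACM Trans. Model. Comput. Simul.* 4.

Khoudraji, A. (1995). *Contributions à l'étude des copules et à la modélisation de valeurs extrêmes bivariées*. PhD thesis, Université Laval.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

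Liebscher, E. (2008). Construction of asymmetric multivariate copulas. *J. Multivariate Anal.* 99.

Mai, J.-F. (2022). About the exact simulation of bivariate (reciprocal) Archimax copulas. *Depend. Model.* 10.

Mai, J.-F. and Wang, R. (2021). Stochastic decomposition for $\ell_p$-norm symmetric survival functions on the positive orthant. *J. Multivariate Anal.* 184.

Marshall, A. W. and Olkin, I. (1967). A multivariate exponential distribution. *J. Amer. Statist. Assoc.* 62.

McNeil, A. J. (2008). Sampling nested Archimedean copulas. *J. Stat. Comput. Simul.* 78.

McNeil, A. J. and Nešlehová, J. (2009). Multivariate Archimedean copulas, $d$-monotone functions and $\ell_1$-norm symmetric distributions. *Ann. Statist.* 37.

Møller, J. and Zuyev, S. (1996). Gamma-type results and other related properties of Poisson processes. *Adv. Appl. Probab.* 28.

Nacu, Ş. and Peres, Y. (2005). Fast simulation of new coins from old. *Ann. Appl. Probab.* 15.

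Ng, Y., Hasan, A. and Tarokh, V. (2022). Inference and sampling for Archimax copulas. *Adv. Neural Inf. Process. Syst.* 35.

Ressel, P. (2023). Functions operating on several multivariate distribution functions. *Depend. Model.* 11.

Rezapour, M. (2015). On the construction of nested Archimedean copulas for $d$-monotone generators. *Statist. Probab. Lett.* 101.

Valiant, L. G. (1979). The complexity of computing the permanent. *Theoret. Comput. Sci.* 8.

Yang, C. and Li, D. (2026). Archimedean copula inference via Taylor-mode AD. arXiv:2605.23134.

Zhong, P., Huser, R. and Opitz, T. (2024). Exact simulation of max-infinitely divisible processes. *Econom. Stat.* 30.

## A Auxiliary results

**Lemma A.1 (Right derivatives and the chain rule).** Let $f$ be increasing of order $n\ge2$ on $I=\prod_cI_c$. Let $I^k$ be obtained from $I$ by removing the right endpoint of $I_c$ whenever $k_c>0$.

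1) For $1\le|k|\le n-1$, the derivative $f^{(k)}$ exists on $I^k$ and does not depend on the order of differentiation. It is finite, non-negative, non-decreasing and right-continuous there. If $|k|\le n-2$, it is increasing of order $n-|k|$, and in particular continuous.
2) If $|k|\le n-2$ and $\gamma:[s,t]\to I^k$ is continuous and non-decreasing, then
$$f^{(k)}(\gamma(t))-f^{(k)}(\gamma(s))=\sum_c\int_s^tf^{(k+e_c)}(\gamma(z))\,d\gamma_c(z).$$

*Proof.* 1) The function $f$ is convex and non-decreasing in each argument. Hence, for $p\in I^{e_c}$, the quotient $q_p(h)=\Delta_{he_c}f(p)/h$ decreases to a finite limit $f^{(e_c)}(p)\ge0$ as $h\searrow0$. The limit has non-negative differences of orders $1,\dots,n-1$. It is locally an infimum of continuous functions, hence upper semicontinuous. Being non-decreasing, it is right-continuous.

Let $n\ge3$. Then $f^{(e_c)}$ is convex in argument $c$, so $q_p(h)=\int_0^1f^{(e_c)}(p+the_c)\,dt$ is convex in $h$. Therefore $f^{(e_c)}(p)\ge2q_p(h)-q_p(2h)$. The right side is continuous in $p$ and tends to the left side as $h\searrow0$. Thus $f^{(e_c)}$ is also lower semicontinuous, and so increasing of order $n-1$. Furthermore, $\Delta_{h'e_{c'}}\Delta_{he_c}f/(hh')$ is non-decreasing in $h$ and $h'$, so both iterated limits equal its infimum. Two consecutive differentiations thus commute, and 1) follows by induction.

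2) By 1), we may take $k=0$. For $p\le p'$, changing one argument at a time gives
$$\sum_cf^{(e_c)}(p)(p'_c-p_c)\le f(p')-f(p)\le\sum_cf^{(e_c)}(p')(p'_c-p_c).$$
Cut $[s,t]$ at the first times at which the $\gamma_c$ reach their right endpoints. On a compact interval in the interior of a piece, for each $c$, either $\gamma_c$ is constant or $f^{(e_c)}\circ\gamma$ is bounded and monotone. Since $\gamma_c$ is continuous, the lower and upper Riemann–Stieltjes sums have the same limit. This proves the formula on such intervals. Continuity of $f\circ\gamma$ and monotone convergence extend it to $[s,t]$. ∎

Call a monomial *$j$-admissible* if each factor $\langle v,k\rangle$ satisfies three conditions: $k\ne0$ or $v=o$; $|k|\le|A_v|-1$; and $|k|\le|A_v|-2$ if $j\in A_v\not\subseteq[j]$. Such factors are non-negative and non-decreasing in $x$.

**Lemma A.2 (One step of the chain rule).**

1) The operators $\delta_i$ commute.
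2) Let $m$ be $j$-admissible, $x\in(0,1]^d$ and $t\in[0,1]$. Write $x^z$ for $x$ with $x_j$ replaced by $z$. Assume that the factors of $m^\bullet$ are finite at $x$, and put $a(z)=1_{\{z\ge t\}}m^\bullet(x^z)$. Then
$$\int_{(0,x_j]}m^\circ(x^z)\,da(z)+\sum_{i:\,j\in A_i}\int1_{\{y\le x,\;y_j>t\}}\,(m^\bullet\delta_im^\circ)(x^{y_j})\,\mu_i(dy)\le1_{\{t\le x_j\}}\,m(x).\tag{4}$$
If all factors of $m$ are finite at $x$, the two sides differ by $\lim_{z\searrow0}a(z)m^\circ(x^z)$.

*Proof.* 1) Replace the $f_v$ by arbitrary polynomials and regard the values of the inputs as free variables. Then $\delta_i$ is an ordinary partial derivative, so $(\delta_i\delta_{i'}-\delta_{i'}\delta_i)m$ evaluates to zero. By choosing the polynomials from the leaves upwards, we can prescribe the values of finitely many symbols at a point at will. Hence the formal expression vanishes.

2) Suppose first that all factors are finite at $x$. By Lemma A.1, on $(0,x_j]$ the function $a$ is right-continuous and $z\mapsto m^\circ(x^z)$ is continuous. Factors with $j\notin A_v$ are constant in $z$ and are annihilated by $\delta_i$ when $j\in A_i$. Apply Lemma A.1 2) to the other factors of $m^\circ$, and then to the nodes below them. This gives
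$$d_z\,m^\circ(x^z)=\sum_{i:\,j\in A_i}(\delta_im^\circ)(x^z)\,d_zG_i(x^z).\tag{5}$$
The measure $d_zG_i(x^z)$ is atomless and is the image of $1_{\{y_l\le x_l\text{ for all }l\ne j\}}\mu_i(dy)$ under $y\mapsto y_j$. The product rule for $a(z)m^\circ(x^z)$ now gives the stated identity.

In the remaining case, some factor of $m^\circ$ is infinite at $x$. If $a(x_j)=0$, the left side of (4) is zero. If another factor of $m^\circ$ vanishes at $x$, then this factor and its differential vanish on $(0,x_j]$. By (5) applied to that factor alone, the left side is again zero. Otherwise the right side is infinite. ∎

**Lemma A.3 (Distorted counting functions).** Let $c_0,\dots,c_n\ge0$ have non-negative differences of orders $1,\dots,d$, and let $y_1,\dots,y_n\in\mathbb R^d$. Then $x\mapsto c_{\#\{r:\,y_r\le x\}}$ is a finite non-negative combination of functions $1_{\{w\le x\}}$ with $w\in[-\infty,\infty)^d$.

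*Proof.* We use induction on the dimension, starting from the trivial dimension zero. Order the points by their first coordinates. Telescoping gives
$$c_{\#\{r:\,y_r\le x\}}=c_0+\sum_{r=1}^n1_{\{y_r\le x\}}\,(\Delta c)_{\#\{s<r:\;y_{s,l}\le x_l\text{ for }l\geq2\}}.$$
The induction hypothesis applies to each last factor, and $1_{\{y_r\le x\}}1_{\{w\le x\}}=1_{\{y_r\vee w\le x\}}$. ∎

For $A,B\subseteq[d]$, put $\chi_A(B)=1_{\{B\subseteq A\}}$. We regard $\chi_A$ as a vector in the Euclidean space indexed by the subsets of $[d]$. The next lemma uses a random restriction, a standard device for Boolean functions.

**Lemma A.4 (Sparse combinations are spread out).** Let $n=\lfloor d/6\rfloor$, and let $v$ be a linear combination of at most $2^{n/10}$ of the $\chi_A$. Then $|v(B)|\le2^{-n/4}\|v\|_2$ whenever $|B|\ge d/3$.

*Proof.* For $J\subseteq B$ we have $\chi_A(B\setminus J)=1_{\{B\setminus A\subseteq J\}}$. A uniformly random $n$-subset $T$ of $B$ contains a given set of size $k$ with probability at most $2^{-k}$. By the union bound, some $T$ contains none of the relevant sets $B\setminus A$ of size greater than $n/10$.

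For $J\subseteq T$, the function $J\mapsto v(B\setminus J)$ is then a polynomial of degree at most $n/10$ on $\{0,1\}^n$. It is thus a combination of at most $\sum_{k\le n/10}\binom nk\le2^{n/2}$ Walsh functions. The Cauchy–Schwarz inequality and Parseval's identity give $v(B)^2\le2^{n/2}\,2^{-n}\sum_{J\subseteq T}v(B\setminus J)^2$. ∎

## B Proofs

### Proof of Theorem 2.6

1) Let $(m,M)$ be the state before iteration $j$, where $j=d+1$ denotes the final state. Define
$$\Phi_j(x)=1_{\{M\le x\}}\,\frac{m(M_{<j},x_j,\dots,x_d)}{m(M_{<j},\mathbf 1)},\qquad x\in(0,1]^d.$$
We show by induction that:

- (i) almost surely, $M_{<j}>0$ and $0<m(M_{<j},\mathbf 1)<\infty$;
- (ii) each factor of $m$ has $|k|\le\min(|A_v\cap[j-1]|,\,|A_v|-1)$;
- (iii) $\mathbb E[\Phi_j(x)]=H(x)$ for all $x$.

These hold for $j=1$, and (iii) for $j=d+1$ is the claim. Assume them for some $j\le d$.

By (ii), $m$ is $j$-admissible. Step 4) raises by one the order of one factor with $j\in A_v\not\subseteq[j]$. It also creates factors of order one at nodes whose scopes contain $j$. Hence (ii) is preserved.

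By (i) and Lemma A.1, the distribution functions in Step 2) are well defined. In (iii), take $x_j=z$ and all other coordinates equal to $1$, and let $z\searrow0$. This shows that
$$a(0+)\,b(0+)=0\quad\text{almost surely},\tag{6}$$
so $Z_a\vee Z_b>0$ almost surely.

Condition on the state. Since $b$ is continuous, Step 3) occurs with $Z_a\in dz$ with probability $b(z)\,da(z)/(a(1)b(1))$. Step 4) occurs with $Z_b\in dz$ with probability $a(z)\,db(z)/(a(1)b(1))$. Let $\mu_{i,j}$ and $P_{i,j}$ be the margin and kernel of the input $i$, and let
$$p_i(z)=P_{i,j}(z,\{y:y_{<j}\le M_{<j}\})$$
be the acceptance probability. Then $\partial_jG_i(x(z))\,dz=p_i(z)\,\mu_{i,j}(dz)$. By (5), the weights in Step 4) sum to a density of $db$. They can thus almost surely be normalized, and the chosen input has $p_i(Z_b)>0$.

If $A_i\subseteq[j]$, we may imagine that $Y$ is drawn as well, since it would only change $M_j$ to $Z_b$. Define a reference measure on the possible moves by
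$$da(z)\ \text{ for Step 3)},\qquad1_{\{y_{<j}\le M_{<j},\;y_j>M_j\}}\,\mu_i(dy)\ \text{ for each pair }(i,m')\text{ in Step 4)}.$$
The preceding formulas say that, with respect to this measure, the move to the new state $(\tilde m,\tilde M)$ has density
$$\tilde m(\tilde M_{<j+1},\mathbf 1)\big/m(M_{<j},\mathbf 1).\tag{7}$$
A probability density is almost surely positive and finite at the sampled point, so (i) is preserved.

Integrate $\Phi_{j+1}(x)$ against (7). Its denominator cancels. Nothing is lost where (7) vanishes, because there the numerator of $\Phi_{j+1}(x)$ vanishes too, by monotonicity. The result is
$$\frac{1_{\{M_l\le x_l\text{ for all }l\ne j\}}}{m(M_{<j},\mathbf 1)}$$
times the left side of (4), taken at $(M_{<j},x_j,\dots,x_d)$ with $t=M_j$. By (6) and monotonicity, (4) is an equality. The conditional expectation of $\Phi_{j+1}(x)$ is therefore $\Phi_j(x)$, which preserves (iii).

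2) The bound on inversions is clear, and no draw is made for $j=d$. Fix $j<d$, an input $i$ with $j\in A_i\not\subseteq[j]$, and $z\in(0,1]$. For $l\le j$, let $(m,M)$ be the state before iteration $l$, and put
$$V_l^{i,z}=1_{\{M_j\le z\}}\,\frac{(\delta_im)(\xi)}{m(M_{<l},\mathbf 1)},$$
where $\xi_{<l}=M_{<l}$, $\xi_j=z$, and the other coordinates of $\xi$ equal $1$. Since $A_i\not\subseteq[j]$, we have $\delta_im^\bullet=0$ in all iterations $l\le j$.

The rejection loop takes $1/p_i(z)$ draws on average. This cancels the factor $p_i(z)$ in the probability of entering the loop. The number $N_j$ of draws in iteration $j$ therefore satisfies
$$\mathbb E[N_j]\le\sum_{i:\,j\in A_i\not\subseteq[j]}\int\mathbb E[V_j^{i,z}]\,\mu_{i,j}(dz).\tag{8}$$

We claim that $(V_l^{i,z})_{l\le j}$ is a supermartingale with values in $[0,\infty]$. Let $l<j$, split $m=m^\bullet m^\circ$ at coordinate $l$, and let $\xi^s$ be $\xi$ with its $l$th coordinate replaced by $s$. By (7), the conditional expectation of $V_{l+1}^{i,z}$ is at most $1_{\{M_j\le z\}}/m(M_{<l},\mathbf 1)$ times
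$$\int_{(0,1]}(\delta_im^\circ)(\xi^s)\,da(s)+\sum_{i':\,l\in A_{i'}}\int1_{\{y\le\xi,\;y_l>M_l\}}\,(m^\bullet\delta_i\delta_{i'}m^\circ)(\xi^{y_l})\,\mu_{i'}(dy).\tag{9}$$

Let $m''$ be a term of $\delta_im^\circ$. Any factor altered or created by $\delta_i$ has order at most $|A_v\cap[l-1]|+1$. Its scope contains $A_i$, and hence at least two indices greater than $l$. Thus $m^\bullet m''$ is $l$-admissible, and its two parts at coordinate $l$ are $m^\bullet$ and $m''$.

Now interchange $\delta_i$ and $\delta_{i'}$ in (9), and apply (4) to each $m^\bullet m''$. This bounds (9) by $(m^\bullet\delta_im^\circ)(\xi)=(\delta_im)(\xi)$ and proves the claim. Consequently,
$$\mathbb E[V_j^{i,z}]\le V_1^{i,z}=(\delta_i\langle o,0\rangle)(\mathbf 1,z,\mathbf 1).\tag{10}$$
Insert (10) into (8) and use (5) for $\langle o,0\rangle$ along the $j$th margin. This gives $\mathbb E[N_j]\le H(\mathbf 1)=1$. Summing over $j<d$ proves 2).

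3) Each iteration adds fewer than $L$ factors, so $m$ has at most $1+dL$ factors. One upward pass computes all $G_v$, which gives the bound for $a$ and $b$.

For Step 4), evaluate all symbols at $x(Z_b)$. Put $g_i=\partial_jG_i$ at the leaves and compute $g_v=\sum_c\langle v,e_c\rangle g_c$ upwards. Choose a factor $\langle v,k\rangle$ of $m^\circ$ and a child $c$ of $v$ with probability proportional to $\langle v,k+e_c\rangle g_c/\langle v,k\rangle$; note that $b(Z_b)>0$ almost surely. Then descend from $c$ to a leaf, moving from a node $w$ to its child $c'$ with probability proportional to $\langle w,e_{c'}\rangle g_{c'}$. The probabilities telescope to those required in Step 4), at the stated cost. ∎

### Proof of Corollary 3.2

For $H=D\circ C$ we have $m=\langle o,k\rangle$. If $j<d$, then $m^\bullet=1$ and $Z_a=M_j$. If $j=d$, then $m^\circ=1$, $Z_b=0$, and $Z_a$ is distributed as $M_d\vee Z$. So Algorithm 2.5 reduces to Algorithm 3.1, and $M\sim D\circ C$. The margins of $M$ equal the continuous function $D$, hence the output has distribution function $C_D$.

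For the last claim, let $j<d$ and $w(z)=D^{(k+1)}(C(M_{<j},z,\mathbf 1))$. This function is non-decreasing and finite for $z<1$. Given the state and the event $Z>M_j$, formula (7) shows that the accepted $Y$ has a density with respect to $C$ proportional to
$$1_{\{y_{<j}\le M_{<j},\;y_j>M_j\}}\,w(y_j).$$
We may therefore discard $Z$ and generate $Y$ by rejection from $C$ with the bound $w(1-)$. The acceptance probability is $\mathbb P(Z>M_j\mid m,M)\,b(1)/w(1-)$, so the expected number of samples given the state is at most $w(1-)/b(1)$. Since $M_j<1$ almost surely, letting $z\nearrow1$ in (10) bounds the mean of this ratio by $D'(1-)$.

If $w(1-)=\infty$, retain the interval $(1-2^{-n},1-2^{-n-1}]$, $n\geq0$, that contains $Z$, and restrict $y_j$ to it. There $w$ is bounded, so rejection terminates. ∎

### Proof of Theorem 3.3

The points $r_n/W^{(n)}$ form a Poisson process on $(0,\infty]^d$. Its intensity $\Lambda$ is homogeneous of degree one and satisfies $\Lambda(\{y:y\not>x\})=\ell(x)$. Its margins on $(0,\infty)$ are Lebesgue measure, so almost surely no two points share a finite coordinate.

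Consider the $k$-tuples of points whose componentwise minimum is finite and in which each point attains a coordinate of that minimum. Let $\nu_k$ be the image, under the minimum, of $\Lambda^{\otimes k}/k!$ restricted to these tuples. The multivariate Mecke formula, see Last and Penrose (2017, Theorem 4.4), gives
$$\mathbb P(K=k,\ E\in dx)=e^{-\ell(x)}\,\nu_k(dx).$$
In particular $\nu_k(\{\ell\le1\})\le e$. Also, $\nu_k$ is homogeneous of degree $k$. In the coordinates $r=\ell(x)$ and $\theta=x/\ell(x)$ it therefore factorizes as $r^{k-1}dr\,\sigma_k(d\theta)$. Given $K=k$, the variable $\ell(E)$ is thus gamma distributed with shape $k$ and independent of $E/\ell(E)$.

Put $T=\ell(E)+\Gamma$. By the beta–gamma independence property, $T$ is gamma distributed with shape $d$ and independent of $(K,\ell(E)/T,E/\ell(E))$, hence of $S$.

Fix $s\ne0$ and put $Q=\ell(s)\min_{j:s_j>0}S_j/s_j$. Then $TQ=\ell(s)\min_{j:s_j>0}E_j/s_j$ is standard exponential. Hence
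$$\mathbb E[Q^n]=\frac{n!}{\mathbb E[T^n]}=\frac{n!\,(d-1)!}{(n+d-1)!},\qquad n\in\mathbb N.$$
These moments determine the $\mathrm{Beta}(1,d-1)$ law. So $\mathbb P(S>s)=\mathbb P(Q>\ell(s))=(1-\ell(s))_+^{d-1}$. Conditioning on $R$ gives $\mathbb P(RS>s)=\psi(\ell(s))$, whose survival copula is (2). ∎

### Proof of Theorem 4.1

**3) ⇒ 1).** By Lemma A.3 and $c_{n,0}=0$, $c_{n,n}=1$, the function (3) is the distribution function of a finitely supported law on $\mathbb R^d$. Given $N=n$, the count in (3) is binomial with parameters $n$ and $F(x)$. Hence the expectation of (3) is $D(F(x))$.

**2) ⇒ 3).** With $h=0$ if $\nu=0$, Taylor's formula reads
$$D(u)=\sum_{k=1}^{d-1}\frac{D^{(k)}(0)}{k!}u^k+\int_0^u\frac{(u-s)^{d-1}}{(d-1)!}\,h(s)\,ds,\qquad u<1.$$
The Bernstein coefficients $(0,\dots,0,1)$ of $u^k$ have non-negative differences of all orders.

Suppose $\nu\ne0$. Extend $h(u)/(u(1-u))^q$ by the value $c$ at $0$ and $1$. The extension is lower semicontinuous, so it is the increasing limit of continuous functions $\varphi_n\ge c$. Choose polynomials $P_n$ with $\|P_n-(\varphi_n-c2^{-n})\|_\infty<c2^{-n-2}$, and put $P_0=0$. Then $P_n-P_{n-1}>0$ on $[0,1]$, and
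$$h(u)=\sum_{n\geq1}(u(1-u))^q\,(P_n-P_{n-1})(u).$$
A polynomial that is positive on $[0,1]$ has non-negative Bernstein coefficients in a sufficiently high degree; see Hausdorff (1921). The same is then true of every summand.

Integration from $0$ replaces Bernstein coefficients $(b_0,\dots,b_r)$ by $(0,b_0,b_0+b_1,\dots)/(r+1)$. After $d$ integrations the coefficients start at zero and have non-negative differences up to order $d$. So $D$ is a sum of polynomials with such coefficients. Their values at $1$ sum to $1$ by monotone convergence. Normalizing them and merging equal degrees gives 3).

**1) ⇒ 2).** For $t\in(0,1)$, let $F_t$ be the mixture of three laws:

- the point mass at $\mathbf 0$, with weight $t^2$;
- the law of $Ue_J$, where $U$ and $J$ are independent and uniform on $(0,1)$ and $[d]$, with weight $2t(1-t)$;
- the point mass at $(2,\dots,2)$, with weight $(1-t)^2$.

On $(0,1)^d$ we have $F_t(x)=\phi(t,\bar x)$, where $\bar x$ is the mean of the coordinates and $\phi(t,s)=t^2+2t(1-t)s$. Restricted to this cube, the law of the output is the distributional derivative $\partial_1\cdots\partial_d\,D(\phi(t,\bar x))$. Its image under $x\mapsto\bar x$ is therefore
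$$\lambda_t(ds)=d^{-d}\,(2t(1-t))^{d-1}\,\beta(s)\,\nu(\phi(t,ds)),\tag{11}$$
where $\beta>0$ on $(0,1)$ is the density of the mean of $d$ independent uniform variables.

On the other hand, decompose according to $N$ and the mixture components of $Y_1,\dots,Y_N$. This gives finite non-negative measures $\lambda_{ik}$, not depending on $t$, with
$$\lambda_t=\sum_{i,k\ge0}t^i(1-t)^k\lambda_{ik}.\tag{12}$$

Let $B\subset(0,1)$ be a Lebesgue null Borel set. For each $u$, the map $t\mapsto(u-t^2)/(2t(1-t))$ is a non-constant rational function, so the preimage of $B$ is null. By Fubini's theorem, $\nu(\phi(t,B))=0$ for almost every $t$. By (11) and (12), all $\lambda_{ik}(B)$ then vanish. Hence every $\lambda_t$ is absolutely continuous. The intervals $\phi(t,(0,1))$ cover $(0,1)$, so $\nu$ has a density $h_0$.

Let $g_{ik}\geq0$ be a density of $\lambda_{ik}$. By (11), (12) and Fubini's theorem, we can fix $s\in(0,1)$ such that
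$$h_0(\phi(t,s))=\frac{d^d}{\beta(s)\,(2t(1-t))^d}\sum_{i,k}g_{ik}(s)\,t^i(1-t)^k\quad\text{for almost every }t.$$
The right side is lower semicontinuous in $t$. It is either identically zero or bounded below by $c\,(t(1-t))^q$ for some $c>0$ and $q$. Finally, $t\mapsto\phi(t,s)$ is an increasing bi-Lipschitz bijection of $[0,1]$, since its derivative is $2(s(1-t)+(1-s)t)$. Changing variables gives 2).

**The cost bound.** Let $F(x_0)=1$, and mix $F$ with weight $u$ with a point mass outside $\{x\le x_0\}$. For the mixture, the output is at most $x_0$ with probability $D(u)$. This happens almost surely on the event that all observed samples come from $F$, which has probability $\mathbb E_F[u^N]$. Hence $1-D(u)\le1-\mathbb E_F[u^N]\le(1-u)\mathbb E_F[N]$. Divide by $1-u$ and let $u\nearrow1$. ∎

### Proof of Theorem 4.3

*The hard copulas.* Let $g=(g_B)_{B\subseteq[d]}$ have positive entries, and let $E_B$, $B\neq\emptyset$, be independent exponential variables with rates $g_B$. Put
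$$\lambda_j=\sum_{B\ni j}g_B,\qquad U_j=\exp\Bigl(-\lambda_j\min_{B\ni j}E_B\Bigr).$$
The law of $U$ is an extreme value copula $C_g$. With $t_j=-\log(u_j)/\lambda_j$,
$$-\log C_g(u)=\sum_{B\neq\emptyset}g_B\max_{j\in B}t_j=\int_0^\infty\bigl\langle g,\ \chi_{[d]}-\chi_{\{j:\,t_j\le r\}}\bigr\rangle\,dr.$$
Let $X(u)$ be the set of indices $j$ minimizing $t_j$. Then $X(U)$ is the set $B$ with the smallest $E_B$, so
$$\mathbb P(X(U)=B)=g_B\Big/\sum_{B'\ne\emptyset}g_{B'}.\tag{13}$$

Call a value $\langle g,\chi_A\rangle$ a *query*. The $\lambda_j$ are determined by $d+1$ queries. After that, a value of $C_g$ needs at most $d+1$ queries, since the sets in the integral form a chain. So does a one-sided first derivative, because the exponent is linear on each closed cone $t_{\pi(1)}\le\dots\le t_{\pi(d)}$.

We may therefore assume that the algorithm makes exactly $s=(d+1)(\lfloor2^{d/100}\rfloor+1)$ adaptive queries and returns the set $X$ belonging to its output. For large $d$ we have $s\le2^{n/10}$, where $n=\lfloor d/6\rfloor$.

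*A test statistic.* Fix $\varepsilon\in(0,1)$. Let $\varphi$ be the log-normal density with parameters $(0,\sigma^2)$. Its size-biased version $\varphi^*$ is log-normal with parameters $(\sigma^2,\sigma^2)$. For large $\sigma$ these laws concentrate on opposite sides of $e^{\sigma^2/2}$. We can thus fix $\sigma$ and $\theta\in C_c^\infty(0,\infty)$, not depending on $d$, with
$$-\varepsilon\le\theta\le1,\qquad\int\theta\varphi=0,\qquad\int\theta\varphi^*\ge1-\varepsilon.$$
Indeed, take a bump above $e^{\sigma^2/2}$ and subtract a small multiple of a bump below it.

Let the $g_B$ be iid with density $\varphi$, and put $\Theta=1_{\{|X|\ge d/3\}}\theta(g_X)$. For a true sample from $C_g$, formula (13) and the law of large numbers give $\mathbb E[\Theta]\to\int\theta\varphi^*$. We show that $\mathbb E[\Theta]\to0$ for the algorithm.

*Integration by parts.* We use an identity of Stein's type. Let $\rho=\varphi'/\varphi$ and $f(t)=\varphi(t)^{-1}\int_0^t\theta\varphi$. Then $f\in C_c^\infty(0,\infty)$ and $f'+\rho f=\theta$. The entries of $\rho(g)=(\rho(g_B))_B$ are iid and centered, and have moments of all orders.

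Fix the internal randomness of the algorithm. For sets $A_1,\dots,A_s$ and $B$ with $|B|\ge d/3$, let $\mathcal E$ be the event that these sets are queried in this order and $X=B$. Let $P$ be the orthogonal projection onto the span of $\chi_{A_1},\dots,\chi_{A_s}$. Since each query is a function of the earlier answers, $\mathcal E$ depends on $g$ only through $Pg$.

Put $r=Pe_B$. By Lemma A.4, $\|r\|_2^2=r(B)\le2^{-n/4}\|r\|_2$, so $\|r\|_2\le2^{-n/4}$.

Extended by zero, $f(g_B)\prod_{B'}\varphi(g_{B'})$ is a smooth integrable function of $g$ with integrable gradient. Its derivative in the direction $e_B-r$ integrates to zero along almost every line in that direction. Since $Pg$ is constant on such lines,
$$\mathbb E[1_{\mathcal E}\,\theta(g_B)]=\mathbb E\bigl[1_{\mathcal E}\bigl(r(B)f'(g_B)+f(g_B)\langle r,\rho(g)\rangle\bigr)\bigr].$$
Let $\mathcal R$ be the set of the at most $2^{d(s+1)}$ possible vectors $r$. Summing over the disjoint events $\mathcal E$ gives
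$$|\mathbb E[\Theta]|\le2^{-n/2}\|f'\|_\infty+\|f\|_\infty\,\mathbb E\Bigl[\max_{r\in\mathcal R}|\langle r,\rho(g)\rangle|\Bigr].$$
By symmetrization and the maximal inequality for Rademacher sums, the last expectation is at most
$$2\sqrt{2\log(2|\mathcal R|)}\;2^{-n/4}\;\mathbb E\bigl[\max_B|\rho(g_B)|\bigr]=O\bigl(\sqrt{ds}\;2^{-n/4}\,2^{d/100}\bigr).$$
Here we bounded the expected maximum by $(2^d\,\mathbb E[|\rho(g_B)|^{100}])^{1/100}$. Since $1/200+1/100<1/24$, the bound tends to zero, uniformly in the internal randomness.

The statistic $\Theta$ takes values in $[-\varepsilon,1]$. For each $g$, its means under $C_g$ and $Q_{C_g}$ thus differ by at most $(1+\varepsilon)\,d_{\mathrm{TV}}(Q_{C_g},C_g)$. Hence
$$\liminf_{d\to\infty}\ \sup_g\,d_{\mathrm{TV}}(Q_{C_g},C_g)\ge\frac{1-\varepsilon}{1+\varepsilon},$$
and $\varepsilon$ was arbitrary. ∎
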